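\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\ehz}{c_{_{\rm EHZ}}}
\newcommand{\cg}{c_{\mathrm G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Symplectic Balls in Convex Domains with Finite Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a finite cyclic symmetry forces the Gromov width of a convex domain to be
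very close to its Ekeland--Hofer--Zehnder capacity, uniformly in the dimension. For
domains in $\C^n$ invariant under multiplication by $e^{2\pi i/k}$, the ratio of the two
capacities is at most $1.034$ when $k=4$, at most $1.012$ when $k=5$, and at most
$1+(202/k)^{(k-1)/2}$ when $k$ is large.
\end{abstract}

\section{Introduction and Results}

Let $K\subset\C^n$ be a convex domain, that is, a bounded convex set with nonempty interior.
Its Gromov width $\cg(K)$ is the supremum of $\pi r^2$ over the balls $B^{2n}(r)$ that embed
symplectically into $K$. Its Ekeland--Hofer--Zehnder capacity $\ehz(K)$ is the least action
of a (generalized) closed characteristic on $\partial K$. One always has
$\cg(K)\le \ehz(K)$. Since symplectic embeddings preserve volume, the systolic ratio satisfies
\begin{equation}\label{eq-sys}
\mathrm{Sys}(K):=\frac{\ehz(K)^n}{n!\,\mathrm{Vol}(K)}\le\Bigl(\frac{\ehz(K)}{\cg(K)}\Bigr)^n .
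\end{equation}
Viterbo~\cite{V} conjectured that $\mathrm{Sys}(K)\le 1$, and a stronger form of his conjecture
predicted that $\cg(K)=\ehz(K)$. Haim-Kislev and Ostrover~\cite{HKO} disproved both statements.
Their product of two pentagons, and its symplectic $2$-powers, have
$\mathrm{Sys}^{1/n}=\bigl((\sqrt5+3)/5\bigr)^{1/2}>1.023$.

\medskip

They also asked how much symmetry is needed to restore the conjecture. Both forms hold for
convex domains invariant under the scalar action of the circle~\cite[Proposition 1.4]{GHR}.
They hold as well for Lagrangian products of two centrally symmetric bodies, by the recent
computation of the Gromov width of symmetric polar products~\cite{OAI,SLP}. Less is known when
the only assumption is a finite symmetry group. Chaidez and Tanny~\cite{CT} proved Viterbo's
inequality for convex domains in $\C^2$ invariant under the quaternion group. For domains
invariant under multiplication by $i$, an argument of Ostrover gives $\ehz\le(4/\pi)\,\cg$ in every
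dimension (see~\cite{GHR,CT}). In $\C^2$, the resulting bound on $\mathrm{Sys}^{1/2}$ was
lowered in~\cite{CT} to a constant below $\sqrt{3/2}\approx1.225$.

\medskip

We call $K$ \emph{$k$-symmetric} if $e^{2\pi i/k}K=K$. Throughout the paper we write
\[
\tau=\frac{\pi}{k},\qquad \zeta=e^{2i\tau}.
\]
A $k$-symmetric convex domain with $k\ge3$ contains a round ball of capacity
$\tau\cot\tau\cdot\ehz(K)$ (see Lemma~\ref{lem-clarke}). For $k=4$ this is the bound $4/\pi$ above.
The regular $k$-gon shows that round balls can do no better. Our results show that nonlinear
embeddings do much better, in every dimension.

\begin{theorem}\label{thm-explicit}
Let $k\ge3$, and let $K\subset\C^n$ be a $k$-symmetric convex domain. Then
\[
\cg(K)\ge(1-\rho_k)\,\ehz(K),\qquad\text{where}\quad
\rho_k=\Bigl(\frac{\tan\tau}{\tau}-1\Bigr)\Bigl(1+\frac{2\log\cos\tau}{\tau\tan\tau}\Bigr).
\]
\end{theorem}

The numbers $\rho_k$ decrease with $k$, and $\rho_k\sim\tau^4/18$. The resulting upper bounds for
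$\ehz/\cg$ are as follows.
\begin{center}
\begin{tabular}{l|cccc}
$k$ & 3 & 4 & 5 & 6\\ \hline
round balls & 1.654 & 1.274 & 1.157 & 1.103\\
Theorem~\ref{thm-explicit} & 1.183 & 1.034 & 1.012 & 1.005
\end{tabular}
\end{center}
For large $k$ the construction can be repeated, and the loss decays faster than any
exponential.

\begin{theorem}\label{thm-super}
Let $k\ge404$, and let $K\subset\C^n$ be a $k$-symmetric convex domain. Then
\[
\ehz(K)\le\Bigl(1+\bigl(202/k\bigr)^{(k-1)/2}\Bigr)\,\cg(K).
\]
\end{theorem}

No smoothness or curvature assumption is made in either theorem. Together with~\eqref{eq-sys},
they give the following.

\begin{corollary}
Every $k$-symmetric convex domain $K\subset\C^n$ with $k\ge5$ satisfies
$\mathrm{Sys}(K)^{1/n}\le1.012$, which is smaller than the value for the pentagon product. If
$k\ge3\log n/\log\log n$, then $\mathrm{Sys}(K)\le1+o(1)$ as $n\to\infty$, uniformly in $K$.
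\end{corollary}

These results fall short of the sharp statement. We do not prove that $\cg=\ehz$, or that
$\mathrm{Sys}\le1$, for any fixed $k$. The centrally symmetric case $k=2$, which is Question~1
of~\cite{HKO}, is not covered.

\medskip

We now describe the construction. Write $\la\cdot,\cdot\ra$ for the real inner product on $\C^n$,
so that $\omega(x,y)=\la ix,y\ra$, and put $Q(x)=|x|^2/2$. Fix $k\ge3$ and a $k$-symmetric convex
domain $K$, scaled so that
\[
\ehz(K)=\pi .
\]
By symmetry the origin is an interior point of $K$. Let $g_K$ and $h_K$ be the gauge function and
the support function of $K$. Then $H=g_K^2/2$ is convex, and its Legendre transform is
$H^*=h_K^2/2$. Our embeddings have the form
\[
x-i\nabla S(x)\ \longmapsto\ x+i\nabla S(x),
\]
for generating functions $S$ of the following kind.

\begin{definition}
For $-\pi/2<\alpha\le\beta<\pi/2$, let $\cC[\alpha,\beta]$ be the set of $C^1$ functions
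$S\colon\C^n\to\R$ that are positively homogeneous of degree two, satisfy $S(\zeta x)=S(x)$, and
for which both $S-\tan\alpha\cdot Q$ and $\tan\beta\cdot Q-S$ are convex. We say that $S$ has
\emph{defect at most} $\eps\ge0$ if
\[
H\bigl(x+i\nabla S(x)\bigr)\le(1+\eps)\,Q\bigl(x-i\nabla S(x)\bigr)\qquad\text{for all }x\in\C^n .
\]
\end{definition}

If $S\in\cC[-\alpha,\alpha]$ with $\alpha<\pi/4$ has defect at most $\eps$, then
$\cg(K)\ge\pi/(1+\eps)$ (Lemma~\ref{lem-embed}). Both theorems therefore reduce to finding
generating functions with small defect.

\begin{proposition}\label{prop-main}
With the notation above, the following hold.
\begin{enumerate}
\item[(a)] For some $\alpha<\pi/4$ there is a function in $\cC[-\alpha,\alpha]$ with defect at most
$\rho_k/(1-\rho_k)$.
\item[(b)] Let $0\le\alpha\le\pi/4-\tau$, and let $S\in\cC[-\alpha,\alpha]$ have defect at most
$\eps\le\tau^2$. Put $\alpha'=\alpha+\tau/2+\tau^2/6$. Then there is
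$\bar S\in\cC[-\alpha',\alpha']$ with $|\bar S-S|\le4\tau\eps\,Q$ and
\[
H\bigl(x+i\nabla\bar S(x)\bigr)\le Q\bigl(x-i\nabla\bar S(x)\bigr)+16\tau\eps\,Q(x)
\qquad\text{for all }x\in\C^n .
\]
\end{enumerate}
\end{proposition}

The idea of the proof is as follows. Starting from $S$, we use the capacity assumption to
construct a closed loop $S_t$ of generating functions satisfying
\[
H(x+i\nabla S_t)\le Q(x-i\nabla S_t)+\partial_tS_t .
\]
The Hamiltonian flow of $H$ may have arbitrarily large derivatives, so it cannot be used directly.
We replace it by an envelope with bounded Hessian, which still satisfies the inequality because
$H$ is convex. We then average over $t$. The term $\partial_tS_t$ drops out, Jensen's inequality
handles the left-hand side, and the only loss is the variance of $\nabla S_t$. This variance is
smaller than the original defect by a factor of order $\tau$.

\begin{proof}[{\bf Proof of Theorems~\ref{thm-explicit} and~\ref{thm-super}}]
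Theorem~\ref{thm-explicit} follows from Proposition~\ref{prop-main}(a) and Lemma~\ref{lem-embed}.

Now let $k\ge404$, so that $64\tau\le1/2$. Put
\[
\alpha_j=j\Bigl(\frac\tau2+\frac{\tau^2}6\Bigr),\qquad \eps_j=(64\tau)^j\tau^2,\qquad
m=\lfloor k/2\rfloor-2 .
\]
For $j\le m-1$ we have $\alpha_j\le(\pi/4-3\tau/2)(1+\tau/3)\le\pi/4-\tau$, and hence
$\alpha_m<\pi/4$. For $0\le j\le m$ we construct $S^{j}\in\cC[-\alpha_j,\alpha_j]$ with defect at
most $\eps_j$ and
\[
|S^{j}|\le4\tau(\eps_0+\dots+\eps_{j-1})\,Q\le8\tau^3Q .
\]
We start with $S^{0}=0$, whose defect is at most $\tan\tau/\tau-1\le\tau^2$ by
Lemma~\ref{lem-clarke}. Given $S^{j}$ with $j<m$, let $S^{j+1}$ be the function provided by
Proposition~\ref{prop-main}(b). It satisfies the displayed bound, and $S^{j+1}+Q$ is convex. So
Lemma~\ref{lem-grad} gives $|\nabla S^{j+1}(x)|^2\le16\tau^3|x|^2\le|x|^2/4$. Consequently
$Q(x)\le4Q(x-i\nabla S^{j+1}(x))$, and the defect of $S^{j+1}$ is at most
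$64\tau\eps_j=\eps_{j+1}$. Finally,
\[
\eps_m\le(64\tau)^{m+2}\le(202/k)^{(k-1)/2},
\]
and Lemma~\ref{lem-embed} completes the proof.
\end{proof}

\begin{remark}
Several of the tools are classical. The capacity enters only through Clarke's dual action
principle~\cite{Cl,HZ}. Closing up a path by its rotated copies is the easy half of an argument of
Akopyan and Karasev~\cite{AK}, who proved that the shortest closed characteristics of a smooth,
strictly convex, $k$-symmetric body are $k$-symmetric. The use of envelopes to regularize
Hamilton--Jacobi inequalities is in the spirit of Lasry--Lions~\cite{LL},
Alvarez--Lasry--Lions~\cite{ALL} and Bernard~\cite{B}. Up to a unitary factor, the transform $R_b$
of Section~\ref{sec-gen} is the Lewy--Yuan rotation~\cite{Y}. Obtaining a very small error from a
large but finite number of averaging steps goes back to Neishtadt~\cite{N}, with analyticity in
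the role played here by convexity.
\end{remark}

\subsection{Discussion and Open Questions}

\noindent{\bf (i) The Remaining Error}

\vskip3pt

The iteration stops because each step widens the Hessian bounds by an angle of about $\tau/2$,
while the generating functions must remain in $\cC[-\pi/4,\pi/4]$. This allows about $k/2$ steps.
We do not know whether the remaining error is an artifact of the method.

\vskip3pt

{\bf Question 1:} Is there a $k$ such that $\cg(K)=\ehz(K)$, or at least $\mathrm{Sys}(K)\le1$, for
all $k$-symmetric convex domains in all dimensions?

\medskip

\noindent{\bf (ii) Central Symmetry}

\vskip3pt

The averaging step requires $2\alpha+\tau<\pi/2$, which fails for $k=2$ even when $\alpha=0$. In
addition, Lemma~\ref{lem-clarke} provides no round ball to start from when $k=2$.

\vskip3pt

{\bf Question 2:} Is there a version of the averaging step for centrally symmetric domains, with
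$Q$ replaced by a Hamiltonian adapted to $K$?

\section{Generating Functions}\label{sec-gen}

In this section we collect the facts about the classes $\cC[\alpha,\beta]$ that are used in the
proof. We begin with the consequence of the assumption $\ehz(K)=\pi$. Clarke's dual action
principle (see~\cite{Cl,HZ,AK}) implies that every closed Lipschitz curve $\gamma$ in $\C^n$
satisfies
\begin{equation}\label{eq-clarke}
\ehz(K)\cdot\frac12\oint\la i\gamma,\dot\gamma\ra\,dt\le\frac14\Bigl(\oint h_K(-i\dot\gamma)\,dt\Bigr)^2 .
\end{equation}

\begin{lemma}\label{lem-clarke}
Let $y\colon[0,\tau]\to\C^n$ be a Lipschitz path with $y(\tau)=\zeta y(0)$, and write
$\dot y=2iv$. Then
\begin{equation}\label{eq-twisted}
\int_0^\tau\la y,v\ra\,dt\le2\int_0^\tau H^*(v)\,dt .
\end{equation}
In particular, $H\le\frac{\tan\tau}{\tau}\,Q$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq-clarke} to the closed curve formed by $y,\zeta y,\dots,\zeta^{k-1}y$. Since $h_K$ is
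invariant under $\zeta$, the Cauchy--Schwarz inequality gives
\[
\pi k\int_0^\tau\la y,v\ra\,dt\le k^2\Bigl(\int_0^\tau h_K(v)\,dt\Bigr)^2
\le2\pi k\int_0^\tau H^*(v)\,dt .
\]
For constant $v$, the boundary condition forces $y(0)=\tau e^{-i\tau}v/\sin\tau$, and
$\la y,v\ra$ is constant, equal to $\tau\cot\tau\,|v|^2$. Thus $H^*\ge\tau\cot\tau\cdot Q$, which is
equivalent to the last assertion.
\end{proof}

\begin{lemma}\label{lem-embed}
Let $\alpha<\pi/4$, and let $S\in\cC[-\alpha,\alpha]$ have defect at most $\eps$. Then
$\cg(K)\ge\pi/(1+\eps)$.
\end{lemma}

\begin{proof}
Let $\widetilde S$ be a mollification of $S$. Then $\|D^2\widetilde S\|\le\tan\alpha<1$, so both maps
$x\mapsto x\pm i\nabla\widetilde S(x)$ are diffeomorphisms of $\C^n$. As $D^2\widetilde S$ is
symmetric, both pull $\omega$ back to $\omega+(\nabla\widetilde S)^*\omega$. Hence
\[
\chi\colon\ x-i\nabla\widetilde S(x)\ \longmapsto\ x+i\nabla\widetilde S(x)
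\]
is a symplectomorphism. Fix $r<(1+\eps)^{-1/2}$. Since $\nabla S$ is Lipschitz, we can make
$\nabla\widetilde S$ uniformly as close to $\nabla S$ as we like. The defect inequality then gives
$H\circ\chi<1/2$ on $B^{2n}(r)$, so $\chi$ maps this ball into the interior of $K$.
\end{proof}

The next lemma converts bounds on a function into bounds on its gradient.

\begin{lemma}\label{lem-grad}
Let $p>0$ and $\eta\ge0$. Let $f$ be a $C^1$ function, positively homogeneous of degree two, such
that $f+pQ$ is convex and $f\le\eta Q$. Then
\[
|\nabla f(x)|^2\le p\eta+2(\eta-p)f(x)\qquad\text{for }|x|=1 .
\]
In particular, if $|f|\le\eta Q$ and $\eta\le p$, then $|\nabla f(x)|^2\le2p\eta|x|^2$ for all $x$.
\end{lemma}

\begin{proof}
Put $g=f+pQ$. By convexity and Euler's identity, for every $w$ we have
\[
(p+\eta)Q(w)\ge g(w)\ge\la\nabla g(x),w\ra-g(x).
\]
Taking $w=\nabla g(x)/(p+\eta)$ gives $|\nabla g(x)|^2\le2(p+\eta)g(x)$. For $|x|=1$ the two sides
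equal $|\nabla f(x)|^2+4pf(x)+p^2$ and $(p+\eta)(2f(x)+p)$, and the lemma follows.
\end{proof}

Finally, we describe how a generating function changes when the source is rotated. For
$0<|b|<\pi$, put
\[
G_b(x,X)=\frac{\la x,e^{ib}X\ra-\cos b\,\bigl(Q(x)+Q(X)\bigr)}{\sin b},
\]
so that $G_{-b}(X,x)=-G_b(x,X)$. Suppose that two pairs $(x,\xi)$ and $(X,\Xi)$ are related by
\begin{equation}\label{eq-rot}
X=e^{-ib}(x\cos b-\xi\sin b),\qquad \Xi=e^{-ib}(x\sin b+\xi\cos b).
\end{equation}
Equivalently,
\begin{equation}\label{eq-yz}
X+i\Xi=x+i\xi,\qquad X-i\Xi=e^{-2ib}(x-i\xi).
\end{equation}
Then the derivatives of $G_b$ at $(x,X)$ are
\begin{equation}\label{eq-G}
\nabla_xG_b=-\xi,\qquad\nabla_XG_b=\Xi,\qquad\partial_bG_b=Q(x-i\xi).
\end{equation}
The first two formulas are immediate. For the third, substitute $e^{ib}X=x\cos b-\xi\sin b$ in
\[
\partial_bG_b=\frac{\la x,ie^{ib}X\ra}{\sin b}+\frac{Q(x)+Q(X)-\cos b\,\la x,e^{ib}X\ra}{\sin^2b}.
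\]
The two terms become $-\la x,i\xi\ra$ and $Q(x)+Q(\xi)$.

\begin{lemma}\label{lem-rot}
Let $S\in\cC[\alpha,\beta]$, and suppose that $[\alpha+b,\beta+b]\subset(-\pi/2,\pi/2)$. There is a
unique $R_bS\in\cC[\alpha+b,\beta+b]$ such that the graph of $\nabla R_bS$ is the image of the graph
of $\nabla S$ under~\eqref{eq-rot}. Whenever the transforms are defined, the following hold.
\begin{enumerate}
\item $R_bR_c=R_{b+c}$, and $R_b(\tan a\cdot Q)=\tan(a+b)\cdot Q$.
\item For $b>0$,
\[
R_bS(X)=\max_x\,\bigl[S(x)+G_b(x,X)\bigr],\qquad R_{-b}F(x)=\min_X\,\bigl[F(X)-G_b(x,X)\bigr].
\]
In particular, the transforms preserve the order of functions.
\item The function $(b,X)\mapsto R_bS(X)$ is $C^1$, and
$\partial_bR_bS(X)=Q\bigl(X-i\nabla R_bS(X)\bigr)$.
\item If $S$ has defect at most $\eps$, then so does $R_bS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R_0S=S$. For $b>0$ we have $\tan\beta<\cot b$, so $x\mapsto S(x)+G_b(x,X)$ is strongly concave.
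We define $R_bS(X)$ as its maximum. The maximizer depends continuously on $(b,X)$, and
by~\eqref{eq-G} it is the point $x$ for which the first equation in~\eqref{eq-rot} holds with
$\xi=\nabla S(x)$. Hence $R_bS(X)$ is $C^1$ in $(b,X)$, with derivatives $\Xi$ and $Q(x-i\xi)$. The
case $b<0$ is the same, with a minimum. Homogeneity and $\zeta$-invariance are inherited from $S$
and $G_b$.

By the standard co-coercivity criterion for convex functions, the two convexity conditions
defining $\cC[\alpha,\beta]$ are equivalent to
\[
\la\cos\alpha\,\Delta\xi-\sin\alpha\,\Delta x,\ \sin\beta\,\Delta x-\cos\beta\,\Delta\xi\ra\ge0
\]
for all differences $(\Delta x,\Delta\xi)$ of points on the graph of the gradient. This expression is
unchanged if we apply~\eqref{eq-rot} and add $b$ to both angles. Thus
$R_bS\in\cC[\alpha+b,\beta+b]$.

A homogeneous function is determined by its gradient, which gives uniqueness and (1). Property (3)
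was shown for $b\ne0$, using $Q(x-i\xi)=Q(X-i\Xi)$, and it extends to $b=0$ by (1). Property (4)
follows from~\eqref{eq-yz}.
\end{proof}

\section{The Averaging Step}

Throughout this section, $\alpha\ge0$ satisfies $2\alpha+\tau<\pi/2$, and $S\in\cC[-\alpha,\alpha]$
has defect at most $\eps$. For $t\in[0,\tau]$, put
\[
t^-=\min\{t,\ \eps(\tau-t)\},\qquad t^+=\min\{\eps t,\ \tau-t\},\qquad P_t=R_{\alpha+t}S .
\]
The functions $P_t$ belong to $\cC[0,2\alpha+\tau]$, so they are convex. By
Lemma~\ref{lem-rot}(3), they are nondecreasing in $t$. We first replace the path $P_t$ by a nearby
path, with the same endpoints, which satisfies an integrated form of the Hamilton--Jacobi
inequality $\partial_tF_t(X)\ge H(X+i\nabla F_t(X))$.

\begin{lemma}\label{lem-path}
There are functions $F_t\in\cC[0,2\alpha+\tau]$, for $t\in[0,\tau]$, such that
\begin{equation}\label{eq-sandwich}
P_{t-t^-}\le F_t\le P_{t+t^+},
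\end{equation}
and such that, for all $0\le t<t+s\le\tau$ and all $X,v\in\C^n$,
\begin{equation}\label{eq-super}
F_{t+s}(X+isv)\ge F_t(X)+s\bigl(\la v,X\ra-H^*(v)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By a \emph{path} we mean a continuous curve $X(\cdot)$ with $\dot X=iv$ for a piecewise constant
function $v$. Its \emph{value} is $\int(\la v,X\ra-H^*(v))\,dt$. When $v$ is constant, so is
$\la v,X\ra$. Thus the last term in~\eqref{eq-super} is the value of a straight segment.

By Lemma~\ref{lem-rot}(3) and (4), we have
\[
(1+\eps)\,\partial_tP_t(X)\ge H\bigl(X+i\nabla P_t(X)\bigr)\ge\la v,X+i\nabla P_t(X)\ra-H^*(v)
\]
for every $v$. Since $\la\nabla P_t,iv\ra=-\la v,i\nabla P_t\ra$, it follows that along any path, and
for any constant $c$,
\begin{equation}\label{eq-compare}
\frac{d}{dt}\,P_{c+(1+\eps)t}\bigl(X(t)\bigr)\ge\la v,X\ra-H^*(v),
\end{equation}
as long as $c+(1+\eps)t\in[0,\tau]$.

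\medskip

\noindent\emph{Step 1: the value function.} Let $U_t(X)$ be the supremum, over all paths on $[0,t]$
ending at $X$, of $P_0(X(0))$ plus the value of the path. For a fixed function $v$, the point
$X(0)$ and the value of the path are affine in the endpoint $X$. Hence $U_t$ is convex. It is also
homogeneous of degree two and $\zeta$-invariant. Appending a segment to a path shows that $U$
satisfies~\eqref{eq-super}. Taking $v=0$ shows that $P_0\le U_t\le U_\tau$.

We claim that $U_\tau\le P_\tau$. Consider a path on $[0,\tau]$ from $X_0$ to $X_1$, and define $u$ by
\[
iu=\frac{e^{i\tau}X_0-e^{-i\tau}X_1}{\sin\tau}.
\]
The curve $y=2X-u$ satisfies $\dot y=2iv$ and $y(\tau)=\zeta y(0)$. By~\eqref{eq-twisted}, the value
of the path is at most
\[
\frac12\int_0^\tau\la u,v\ra\,dt=\frac12\la iu,X_1-X_0\ra=G_\tau(\zeta X_0,X_1).
\]
Since $P_0$ is $\zeta$-invariant and $P_\tau=R_\tau P_0$, Lemma~\ref{lem-rot}(2) gives
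\[
P_0(X_0)+G_\tau(\zeta X_0,X_1)=P_0(\zeta X_0)+G_\tau(\zeta X_0,X_1)\le P_\tau(X_1).
\]
This proves the claim. In addition,~\eqref{eq-compare} gives $U_t\le P_{(1+\eps)t}$ whenever
$(1+\eps)t\le\tau$. Together, these bounds say that $U_t\le P_{t+t^+}$ for all $t$.

\medskip

\noindent\emph{Step 2: the lower bound.} Put $V_t=\max\{U_t,P_{t-t^-}\}$. These functions are convex,
homogeneous and $\zeta$-invariant, and they satisfy~\eqref{eq-sandwich}. They also
satisfy~\eqref{eq-super}. This is clear when $V_t(X)=U_t(X)$. Otherwise
$P_{t-t^-}(X)>U_t(X)\ge P_0(X)$, so $t-t^->0$. From that time on, the index $t-t^-$ equals
$(1+\eps)t-\eps\tau$, and~\eqref{eq-compare} applies.

\medskip

\noindent\emph{Step 3: the Hessian bound.} Let $\Lambda=\tan(2\alpha+\tau)$, and define
\[
F_t(X)=\sup_Z\ \E\bigl[V_t(X+Z)-\Lambda Q(Z)\bigr],
\]
where $Z$ ranges over the random vectors with finitely many values and mean zero. Then
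$F_t\ge V_t$, and $F_t$ is convex, being a supremum of convex functions. Because
$\E\,Q(X+Z)=Q(X)+\E\,Q(Z)$, the function $\Lambda Q-F_t$ is the largest convex minorant of
$\Lambda Q-V_t$. The function $\Lambda Q-P_{t+t^+}$ is a convex minorant, and therefore
$F_t\le P_{t+t^+}$.

Since both $F_t$ and $\Lambda Q-F_t$ are convex, $F_t$ is $C^1$. It is also homogeneous and
$\zeta$-invariant, so it belongs to $\cC[0,2\alpha+\tau]$. Finally, the last term
in~\eqref{eq-super} is affine in $X$. Applying~\eqref{eq-super} for $V$ at the point $X+Z$, and then
taking the expectation and the supremum, proves~\eqref{eq-super} for $F$.
\end{proof}

We now undo the rotation. Put $S_t=R_{-\alpha-t}F_t$. By Lemma~\ref{lem-rot}
and~\eqref{eq-sandwich},
\begin{equation}\label{eq-St}
S_t\in\cC[-\alpha-t,\ \alpha+\tau-t],\qquad R_{-t^-}S\le S_t\le R_{t^+}S .
\end{equation}
In particular $S_0=S_\tau=S$, and $S_t\to S$ as $t\to0$.

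\begin{lemma}\label{lem-average}
The average $\bar S=\frac1\tau\int_0^\tau S_t\,dt$ belongs to $\cC[-\bar\alpha,\bar\alpha]$, where
$\tan\bar\alpha=\frac1\tau\int_0^\tau\tan(\alpha+t)\,dt$. For every $x$, it satisfies
\begin{equation}\label{eq-var}
H\bigl(x+i\nabla\bar S(x)\bigr)\le Q\bigl(x-i\nabla\bar S(x)\bigr)
+\frac1\tau\int_0^\tau Q\bigl(\nabla S_t(x)-\nabla\bar S(x)\bigr)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$, and write $\xi_t=\nabla S_t(x)$. For $t\in(0,\tau]$, put $c=\alpha+t$, and let $(X,\Xi)$ be
the image of $(x,\xi_t)$ under~\eqref{eq-rot} with $b=c$. Then $S_t(x)=F_t(X)-G_c(x,X)$. For
$0<s<t$ and any $v$, inequality~\eqref{eq-super} and Lemma~\ref{lem-rot}(2) give
\begin{align*}
F_t(X)&\ge F_{t-s}(X-isv)+s\bigl(\la v,X\ra-H^*(v)\bigr),\\
F_{t-s}(X-isv)&\ge S_{t-s}(x)+G_{c-s}(x,X-isv).
\end{align*}
Therefore
\begin{equation}\label{eq-diff}
S_t(x)-S_{t-s}(x)\ge G_{c-s}(x,X-isv)-G_c(x,X)+s\bigl(\la v,X\ra-H^*(v)\bigr).
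\end{equation}

First take $v=0$. By~\eqref{eq-St}, the points $X$ stay in a bounded set as $t$ varies. Hence for
each $\delta>0$ there is a constant $C$ such that $S_t(x)+Ct$ is nondecreasing on $[\delta,\tau]$. It
follows that $S_t(x)$ is differentiable for almost every $t$, and that
\[
\int_\delta^\tau\partial_tS_t(x)\,dt\le S_\tau(x)-S_\delta(x).
\]
It also follows that $S_t(x)$ is measurable in $t$. The same is then true of $\xi_t$, which is a
limit of difference quotients.

Next, at a point of differentiability, divide~\eqref{eq-diff} by $s$ and let $s\to0$.
By~\eqref{eq-G} and~\eqref{eq-yz},
\[
\partial_tS_t(x)\ge-Q(x-i\xi_t)+\la v,X+i\Xi\ra-H^*(v)=-Q(x-i\xi_t)+\la v,x+i\xi_t\ra-H^*(v).
\]
Maximizing over $v$ gives $\partial_tS_t(x)\ge H(x+i\xi_t)-Q(x-i\xi_t)$. We integrate this over
$[\delta,\tau]$ and let $\delta\to0$. Since $S_\delta(x)\to S(x)=S_\tau(x)$, we obtain
\[
\int_0^\tau H(x+i\xi_t)\,dt\le\int_0^\tau Q(x-i\xi_t)\,dt .
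\]

Averaging the convexity conditions in~\eqref{eq-St} shows that
$\bar S\in\cC[-\bar\alpha,\bar\alpha]$, and $\bar\xi=\nabla\bar S(x)$ is the mean of $\xi_t$. By
Jensen's inequality, $H(x+i\bar\xi)$ is at most the mean of $H(x+i\xi_t)$. The mean of $Q(x-i\xi_t)$
equals $Q(x-i\bar\xi)$ plus the mean of $Q(\xi_t-\bar\xi)$. This proves~\eqref{eq-var}.
\end{proof}

\subsection{Estimating the Variance}

It remains to bound the last term in~\eqref{eq-var}.

\begin{proof}[{\bf Proof of Proposition~\ref{prop-main}}]
(a) We apply the construction to $S=0$ and $\alpha=0$, which is allowed since $\tau\le\pi/3$. By
Lemma~\ref{lem-clarke} we may take $\eps=\tan\tau/\tau-1$, and $\eps<1$ for $k\ge3$. The angle in
Lemma~\ref{lem-average} satisfies
\[
\tan\bar\alpha=-\frac{\log\cos\tau}{\tau}\le\frac{3\log2}{\pi}<1,
\]
so $\bar\alpha<\pi/4$.

Fix $t\in(0,\tau)$, and put $p=\tan t$ and $q=\tan(\tau-t)$. By~\eqref{eq-St}, the functions $S_t+pQ$
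and $qQ-S_t$ are convex. Moreover $R_b0=\tan b\cdot Q$, and $\tan(\eps b)\le\eps\tan b$ for
$0\le b<\pi/2$. So~\eqref{eq-St} also gives
\[
-\eps q\,Q\le S_t\le\eps p\,Q .
\]
Let $|x|=1$ and $\xi_t=\nabla S_t(x)$. Lemma~\ref{lem-grad}, applied to $S_t$ and to $-S_t$, yields
\[
|\xi_t|^2\le\eps p^2-2(1-\eps)p\,S_t(x),\qquad |\xi_t|^2\le\eps q^2+2(1-\eps)q\,S_t(x).
\]
Multiplying the first inequality by $q$ and the second by $p$, and adding, we find that
\[
|\xi_t|^2\le\eps pq=\eps\Bigl(1-\frac{p+q}{\tan\tau}\Bigr).
\]
The mean of the right-hand side over $t\in[0,\tau]$ is exactly $\rho_k$. This representation also
shows that $\rho_k$ decreases with $k$, so $\rho_k\le\rho_3<1$.

Put $r=|\nabla\bar S(x)|$, so that $r^2\le\rho_k$. The last term in~\eqref{eq-var} is at most
$(\rho_k-r^2)/2$, while $Q(x-i\nabla\bar S(x))\ge(1-r)^2/2$. Their ratio is at most
\[
\frac{\rho_k-r^2}{(1-r)^2}\le\frac{\rho_k}{1-\rho_k},
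\]
where the last inequality is equivalent to $(r-\rho_k)^2\ge0$. By homogeneity, $\bar S$ has defect at
most $\rho_k/(1-\rho_k)$.

\medskip

(b) Here $2\alpha+\tau\le\pi/2-\tau$, so the construction applies. On $[0,\pi/4]$ we have
$\tan''\le4$ and $\tan'\ge1$. The midpoint rule therefore gives
\[
\tan\bar\alpha\le\tan(\alpha+\tau/2)+\tau^2/6\le\tan\alpha',
\]
and so $\bar S\in\cC[-\alpha',\alpha']$.

For $|b|\le\tau$, the function $R_bS$ lies in $\cC[-\pi/4,\pi/4]$. Hence $|\nabla R_bS(X)|\le|X|$, and
Lemma~\ref{lem-rot}(3) gives $0\le\partial_bR_bS\le4Q$. Since $t^\pm\le\eps\tau$, it follows
from~\eqref{eq-St} that
\[
|S_t-S|\le4\tau\eps\,Q ,
\]
and the same bound holds for $\bar S-S$. Both $S_t$ and $S$ lie in $\cC[-\pi/4,\pi/4]$, so
$S_t-S+2Q$ is convex. Lemma~\ref{lem-grad}, with $p=2$ and $\eta=4\tau\eps\le4(\pi/4)^3<2$, gives
\[
Q\bigl(\nabla S_t(x)-\nabla S(x)\bigr)\le16\tau\eps\,Q(x).
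\]
The last term in~\eqref{eq-var} can only increase if the mean $\nabla\bar S(x)$ is replaced by
$\nabla S(x)$. It is therefore at most $16\tau\eps\,Q(x)$, which completes the proof.
\end{proof}

\end{document}
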